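\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{Proof}{\par\noindent{\it Proof.}}{\hfill{\it QED.}\par\vskip 9pt}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Expl}[Thm]{Example}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\scat}{\operatorname{scat}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\title{Lusternik-Schnirelmann category of a once punctured manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Removing a point from any closed manifold is shown to lower its stable L-S category by exactly one.
It follows that an $(r-1)$-connected closed manifold of category $m+1$ can have the same category as its punctured submanifold only in dimensions at least $(2m+3)r-2$.
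For $r\geq2$ this bound is attained unless $(m+1)r$ is $4$ or $8$.
The least dimension of an $(r-1)$-connected manifold with this property is $5r-2$, except that it is $9$ for $r=2$ and $19$ for $r=4$.
We also show that the property is not preserved by products, which answers a question of Dranishnikov and Sadykov.
\end{abstract}

\section{Introduction}
The normalised L-S category $\cat(X)$ is one less than the smallest size of an open cover of $X$ by sets contractible in $X$.
For a closed connected manifold $M$, write $M^\bullet$ for the complement of an open disc.
Then $\cat(M)$ equals $\cat(M^\bullet)$ or $\cat(M^\bullet)+1$.
Following Dranishnikov and Sadykov \cite{DS}, we call $M$ an {\it Iwase manifold} if $\cat(M)=\cat(M^\bullet)$.

Such manifolds were found by Iwase \cite{I1} and by Lambrechts, Stanley and Vandembroucq \cite{LSV}.
In his solution of Ganea's Problem 4, Iwase \cite{I2} decided which sphere-bundles over spheres have this property; the smallest example listed there has dimension $12$.
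The same calculation gives $16$-dimensional counter-examples to Ganea's conjecture $\cat(X{\times}S^n)=\cat(X)+1$.
In both cases the cause is a Hopf invariant which dies under suspension.

This paper shows that the link between the two phenomena is a consequence of Poincar\'e duality, and holds for all closed manifolds.
We deduce a lower bound on the dimension of an Iwase manifold in terms of its category and connectivity, and construct smooth manifolds attaining it.
One of them answers the closing problem of \cite{DS}: {\it is the product of two Iwase manifolds Iwase?}

Several ideas come from earlier work.
The duality argument is a stable homotopy version of the rational one of F\'elix, Halperin and Lemaire \cite{FHL}.
Our stable category is a variant of the $Q$-category of Scheerer, Stanley and Tanr\'e \cite{SST}, and the use of a stable range goes back to Rudyak \cite{Ru} and Strom \cite{St}.
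Boundaries of thickenings were used for this problem in \cite{LSV}.
Killing a Hopf invariant by divisibility is the idea of Stanley and Rodr\'{\i}guez \cite{SR}.

We do not determine the least dimension of a manifold counter-example to Ganea's conjecture.
The sharpness of our bound is also left open for non-simply-connected manifolds and for the single pair $(m,r)=(3,2)$.

Spaces are connected, pointed and of the homotopy type of CW complexes.
Closed manifolds are smooth, connected and of dimension at least $2$.
For $y\in\pi_t(Y)$, we write $y^\flat\in\pi_{t-1}(\Omega Y)$ for its adjoint.

\section{L-S category of a once punctured manifold}
Let $p_m:P^m(\Omega X)\to X$ be the $m$-th Ganea fibration, the $(m+1)$-fold fibrewise join of the path fibration.
Its fibre $F_m$ is $((m+1)r-2)$-connected if $X$ is $(r-1)$-connected, and $p_m$ has a section if and only if $\cat(X)\leq m$ (see \cite{CLOT}).
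We begin with two known facts.

\begin{Fact}[Stanley; see \cite{DS}]\label{fact:skeleton}
If the inclusion $M^\bullet\to M$ lifts to $P^m(\Omega M)$, where $m\geq1$, then $\cat(M^\bullet)\leq m$.
In particular $\cat(M^\bullet)\leq\cat(M)$.
\end{Fact}
Indeed, the map between the two Ganea fibres is $(n+m-2)$-connected, where $n=\dim M$, and $M^\bullet$ has homotopy dimension at most $n-1$.

We use spectra parametrised over $X$, as in \cite{MS}, and write $\Sph$ for the constant sphere spectrum.
A fibration with fibre $F$ has an {\it Euler class}, the map from $\Sph$ to the fibrewise suspension spectrum of the unreduced suspension $SF$ given by the two poles.
The Euler class of a fibrewise join is the smash product of the Euler classes.
A {\it stable section} is a null-homotopy of the Euler class.
Stable sections are the sections of a fibration whose fibre $F^{\rm st}$ is the space of paths between the poles in $\Omega^\infty\Sigma^\infty SF$.

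\begin{Fact}[{\cite[\S3]{KW}}]\label{fact:stable}
If $F$ is $c$-connected, then $F\to F^{\rm st}$ is $(2c+1)$-connected.
Hence, over a complex of dimension $d$, the map from sections to stable sections is $(2c+1-d)$-connected.
\end{Fact}

Let $\eps=\eps_X:\Sph\to I_X$ be the Euler class of the path fibration.
The fibre of $I_X$ is $\Sigma^\infty\Sigma\Omega X$, and the Euler class of $p_m$ is the smash power $\eps^{m+1}$.
Define the {\it stable category} $\scat(X)$ to be the least $m$ with $\eps^{m+1}=0$.
Clearly $\scat(X)\leq\cat(X)$.
For $(r-1)$-connected $X$, Fact \ref{fact:stable} gives
\begin{equation}\label{eq:range}
\scat(X)\leq m\ \text{ and }\ \dim X\leq2(m+1)r-3\quad\Longrightarrow\quad\cat(X)\leq m.
\end{equation}

The first result holds with no restriction on the fundamental group.
\begin{Thm}\label{thm:duality}
Every closed $n$-manifold $M$ satisfies $\scat(M^\bullet)=\scat(M)-1$.
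Moreover, for every torus $T^j$ with $j\geq n$,
$$\cat(M^\bullet{\times}T^j)=\cat(M{\times}T^j)-1.$$
\end{Thm}

\begin{Cor}\label{cor:bound}
Let $M$ be an $(r-1)$-connected closed $n$-manifold with $\cat(M)=m+1$.
If $n\leq(2m+3)r-3$, then $\cat(M^\bullet)=m$.
\end{Cor}
\begin{Proof}
If $M$ is a homotopy sphere, then $M^\bullet$ is contractible.
Otherwise $M^\bullet$ is $(r-1)$-connected and has homotopy dimension at most $n-r\leq2(m+1)r-3$.
Since $\scat(M^\bullet)\leq m$, (\ref{eq:range}) applies.
\end{Proof}

Our main theorem says how sharp this is.
\begin{Thm}\label{thm:main}
Let $r\geq2$, $m\geq1$ and $(m,r)\neq(3,2)$.
The least dimension of an $(r-1)$-connected Iwase manifold of category $m+1$ is as follows.
\begin{center}
\begin{tabular}{|c||c|}
\hline
Conditions & Least dimension\\\hline
$(m+1)r\neq4,8$ & $(2m+3)r-2$\\\hline
$m=1$, $r=2$ & $9$\\\hline
$m=1$, $r=4$ & $19$\\\hline
\end{tabular}
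\end{center}
In each case it is attained by a stably parallelisable manifold.
\end{Thm}

The manifolds are built from the homotopy classes in the next lemma.
Put $k=(m+1)r-1$.
Choose $A_i=\Sigma A_i'$ for $0\leq i\leq m$, and $x\in\pi_t(S^k)$, as follows.
Every $A_i'$ not mentioned is $S^{r-1}$.
\begin{description}
\item[(I)] $k$ odd, $k\neq3,7$: $x=[\iota_k,\iota_k]$ and $t=2k-1$.
\item[(II)] $k$ even: $A_0'=\Sigma^{r-2}\mathbb RP^2$, $x=[\iota_k,\iota_k]$ and $t=2k-1$.
\item[(III)] $m=1$, $k=3$ or $7$: $A_0'=A_1'=\Sigma^{r-2}\mathbb RP^2$, $x$ is Toda's $\nu'$ or $\sigma'$, and $t=2k$.
\end{description}
Let $Y=\Sigma^mA_0'\wedge\cdots\wedge A_m'$, with bottom cell $\ell:S^k\to Y$, and put $y=\ell\circ x$.

\begin{Lem}\label{lem:key}
In all three cases, $y\neq0$ and $\Sigma^2y^\flat=0$.
\end{Lem}

\section{Applications and examples}
Put $\delta(X)=\cat(X)-\scat(X)$.
By Proposition \ref{prop:torus} below, a finite complex $X$ has $\delta(X)>0$ exactly when some $X{\times}T^j$, $j\geq0$, is a counter-example to Ganea's conjecture for $S^1$.
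Theorem \ref{thm:duality} therefore relates the two phenomena of \cite{I2} for arbitrary manifolds.

\begin{Cor}
If $M$ is an Iwase manifold, then $\delta(M^\bullet)=\delta(M)+1$.
Otherwise $\delta(M^\bullet)=\delta(M)$.
In particular, if $M$ is an Iwase manifold, then some $M^\bullet{\times}T^j$ is a counter-example to Ganea's conjecture.
\end{Cor}

Corollary \ref{cor:bound} and Theorem \ref{thm:main} give the following.
\begin{Cor}
Every Iwase manifold has $\dim M\geq2\cat(M)-1$, and every simply connected one has $\dim M\geq4\cat(M)$.
For $r\geq2$, the least dimension of an $(r-1)$-connected Iwase manifold is $5r-2$ if $r\neq2,4$, and $5r-1$ if $r=2,4$.
\end{Cor}

The construction in \S\ref{sect:main} attaches a cell to the fat wedge $A$ of $A_0,\dots,A_m$ by a class $\alpha$, and completes the result to a closed manifold.

\begin{Expl}\rm
For $m=1$ and $r=3$, we have $A=S^3\vee S^3$ and $\alpha=[w,w]$, where $w$ is the Whitehead product of the two inclusions.
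This gives a $2$-connected Iwase manifold of dimension $13$.
For $m=1$ and $r=2$, we have $A=\Sigma\mathbb RP^2\vee\Sigma\mathbb RP^2$ and $\alpha=w\circ\nu'$, where $w$ is the Whitehead product of the two bottom cells.
This gives a simply connected Iwase manifold of dimension $9$.
\end{Expl}

\begin{Expl}\label{ex:12}\rm
For $m=r=2$, the space $A$ is the fat wedge of three $2$-spheres.
We obtain a simply connected Iwase manifold $M^{12}$ of category $3$.
Its homology is free and lies in degrees $0,2,4,8,10,12$.
The cohomology of $A$ embeds in that of $M$ as a subring, so $M$ has cup-length $3$ by duality.
\end{Expl}

Finally, this last example settles the problem of \cite{DS}.
\begin{Thm}\label{thm:product}
The Iwase manifold $M$ of Example \ref{ex:12} has $\cat(M{\times}M)=6$ and $\cat((M{\times}M)^\bullet)=5$.
Thus a product of Iwase manifolds need not be an Iwase manifold.
\end{Thm}

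\section{Proof of Theorem \ref{thm:duality}}
Let $i:\ast\to X$ be the base point.
Call a spectrum over $X$ {\it induced} if it has the form $i_!E$.
By definition and the projection formula, every spectrum $E$ over $X$ lies in a cofibre sequence
\begin{equation}\label{eq:cofibre}
i_!i^*E\longrightarrow E\xrightarrow{\,1\wedge\eps\,}E\wedge I_X.
\end{equation}
Hence a map $\Sph\to E$ which is null at the base point factors through $\eps$.
Since $i^*\eps=0$, the map $1\wedge\eps$ is null on every induced spectrum.

\begin{Prop}\label{prop:torus}
We have $\scat(X{\times}S^1)=\scat(X)+1$.
If $j\geq\dim X-2\scat(X)+1$ and $j\geq1$, then $\cat(X{\times}T^j)=\scat(X)+j$.
\end{Prop}
\begin{Proof}
Let $s=\scat(X)$.
The cross product of $\eps_X^s$ with the generator of the reduced stable cohomotopy of $S^1$ is non-zero.
It is a product of $s+1$ classes vanishing at the base point, so it factors through $\eps_{X\times S^1}^{s+1}$.
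Thus $\scat(X{\times}S^1)\geq s+1$.

Over $X$, the spectrum $\Sph$ is a retract of the fibre of $\eps^{s+1}$.
By (\ref{eq:cofibre}), this fibre has a filtration with $s+1$ induced layers.
Over $S^1$, the spectrum $\Sph$ has a filtration with two induced layers.
Taking external smash products, $\Sph$ over $X{\times}S^1$ is a retract of a spectrum with $s+2$ induced layers.
The map $1\wedge\eps^{s+2}$ is null on such a spectrum, which proves the first assertion.
The second follows from (\ref{eq:range}) with $r=1$.
\end{Proof}

Now let $M$ be a closed $n$-manifold with tangent bundle $\tau$, and let $D$ be the removed disc.
Poincar\'e duality \cite{MS} gives an isomorphism
$$H^0(M;E)\cong H_0(M;E\wedge S^{-\tau}),$$
natural in the spectrum $E$ over $M$.
It takes the image of $H^0(M,M^\bullet;E)$ to the image of $H_0(D;E\wedge S^{-\tau})$.
The latter is the image of the homology of a point, that is, the image of $H_0(M;i_!i^*E\wedge S^{-\tau})$.
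So (\ref{eq:cofibre}) shows that, for every $a\in H^0(M;E)$,
\begin{equation}\label{eq:kernel}
a\wedge\eps_M=0\quad\Longleftrightarrow\quad a|_{M^\bullet}=0.
\end{equation}
In particular $\eps_M^{m+1}=0$ if and only if $\eps_M^m|_{M^\bullet}=0$.

We claim that, for $m\geq1$, the last condition is equivalent to $\eps_{M^\bullet}^m=0$.
The map $I_{M^\bullet}\to I_M|_{M^\bullet}$ is $(n-1)$-connected, so its $m$-th smash power is $(n+m-2)$-connected.
As $M^\bullet$ has homotopy dimension at most $n-1$, the claim follows for $m\geq2$.

For $m=1$, suppose $\eps_M|_{M^\bullet}=0$.
Then every class of positive degree on $M$, with any local coefficients, restricts to zero on $M^\bullet$.
Restriction is injective in degrees less than $n$.
So $M$ is a homotopy sphere, $M^\bullet$ is contractible and $\eps_{M^\bullet}=0$.
The converse is clear.

Since $\scat(M)\geq1$, we obtain $\scat(M^\bullet)=\scat(M)-1$.
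The formula for tori follows from Proposition \ref{prop:torus}.

\section{Proof of Lemma \ref{lem:key}}
Write $Y=\Sigma L$, so that $\ell$ is the suspension of the bottom cell of $L$.

\subsection*{The class $\Sigma^2y^\flat$ is zero}
We use the natural James splitting $\Sigma^2\Omega\Sigma L\simeq\bigvee_{j\geq1}\Sigma^2L^{\wedge j}$.
Since $t+1\leq2k+1<3k-1$, the class
$$\Sigma^2x^\flat\in\pi_{t+1}(S^{k+1}\vee S^{2k}\vee S^{3k-1}\vee\cdots)$$
is the sum of two components.
Up to sign they are $\Sigma x$ and $\Sigma H(x)$, where $H$ is the Hopf invariant.
By naturality, it is enough to show that they die on the bottom cells of $\Sigma Y$ and $\Sigma^2L\wedge L$ respectively.

In case (I), both components are zero.
In case (II), $\Sigma x=0$ and $H(x)=\pm2$, while the bottom cell of $\Sigma^2L\wedge L$ has order $2$.

In case (III), we use the following $2$-primary relations from \cite[Chapter V]{Toda}:
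$$H(x)=\eta,\qquad 2h-\Sigma x=\pm[\iota_{k+1},\iota_{k+1}],\qquad H(h)=\iota_{2k+1},$$
where $h=\nu_4$ or $\sigma_8$.
The bottom cell $b$ of $\Sigma Y$ has order $2$.
Hence $2[b,b]=0$ and $0=(2b)\circ h=2(b\circ h)\pm[b,b]$, so $b\circ\Sigma x=0$.

The second component lies in the stable range.
Let $C$ be the mod $2$ Moore spectrum, with bottom cell $c$ and pinch map $q$.
As $2\cdot1_C=c\eta q$, the class $(c\wedge c)\eta$ is divisible by $2$.
Since $2c=0$, we get $(c\wedge c\wedge c)\eta=0$.
Stably $L\wedge L$ is a suspension of $C^{\wedge4}$, so $\eta$ dies on its bottom cell.

\subsection*{The class $y$ is non-zero}
In case (I), this is Adams' theorem on the Hopf invariant \cite{Adams}.

In case (II), suppose $[\ell,\ell]=0$.
Then there is a map $S^k{\times}S^k\to Y$ of type $(\ell,\ell)$.
In the mapping cone of its Hopf construction, the mod $2$ class $u$ of degree $k+1$ has $u^2\neq0$.
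But $u^2=Sq^{k+1}u=Sq^1Sq^ku=0$, since the cone has no cell of dimension $2k+1$.

In case (III), suppose $y=0$.
Then $\Omega\ell$ extends to a map
$$g:K=\Omega S^k\cup_{x^\flat}e^{2k}\longrightarrow\Omega Y.$$
The mod $2$ homology of $\Omega Y$ is the tensor algebra on $u,v_1,v_2,z$, of degrees $k-1,k,k,k+1$, with
$$Sq^1_*v_j=u,\qquad Sq^1_*z=v_1+v_2,\qquad Sq^2_*z=u.$$
A basis in degree $2k$ consists of the $v_iv_j$, $uz$ and $zu$, together with $u^3$ when $k=3$.
Let stars denote the basis dual to the monomials.
The Cartan formula and the coproduct give
\begin{align*}
Sq^2(u^2)^*&=\textstyle\sum_{i,j}(v_iv_j)^*+(uz)^*+(zu)^*,\\
Sq^1\big((uv_1)^*+(uv_2)^*\big)&=\textstyle\sum_{i,j}(v_iv_j)^*,\\
u^*\smile z^*&=(uz)^*+(zu)^*.
\end{align*}
Now $H^{2k-1}(K)=0$, and $g^*z^*=0$ because $z^*$ vanishes on the powers of $u$.
Hence $Sq^2g^*(u^2)^*=0$.
This is impossible, since the top cell of $K$ is stably attached by $H(x)=\eta$ to the summand $S^{2k-2}$ of $\Omega S^k$.

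\section{Proof of Theorem \ref{thm:main}}\label{sect:main}
\subsection*{The lower bounds}
Corollary \ref{cor:bound} gives the first row of the table.
For the other two rows, apply the following proposition to $M^\bullet$, which has $\scat(M^\bullet)\leq1$ and homotopy dimension at most $n-r$.

\begin{Prop}
Let $r=2$ or $4$, and let $X$ be a finite $(r-1)$-connected complex of dimension at most $4r-2$.
If $\scat(X)\leq1$, then $\cat(X)\leq1$.
\end{Prop}
\begin{Proof}
Put $k=2r-1$, and let $X'$ be the $(2k-1)$-skeleton.
The fibre $F$ of $p_1:\Sigma\Omega X\to X$ is $(k-1)$-connected.
By Fact \ref{fact:stable}, a stable section over $X$ is realised over $X'$ by a section $\sigma$.
Its obstruction cocycle $\omega$ takes values in the kernel $W$ of stabilisation on $\pi_{2k-1}(F)$.

By the EHP sequence, $W$ is generated by Whitehead products of elements of $\pi_k(F)$.
Write $\pi_k(F)=\bigoplus_aC_a$, with $C_a$ cyclic and generated by $s_a$.
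As $S^k$ is an H-space, $[s_a,s_a]=0$.
So $W$ is generated by the $[s_a,s_b]$ with $a<b$, and is a quotient of $\bigoplus_{a<b}C_a\otimes C_b$.

Fix $a<b$ and let $R$ be the cyclic ring $C_a\otimes C_b$.
The two coordinate classes in $H^k(F;R)$ have zero transgression, since $\sigma$ exists on the $(k+1)$-skeleton.
So they extend to classes $\xi_a,\xi_b$ on $\Sigma\Omega X$.
After subtracting classes pulled back from $X$, we may assume $\sigma^*\xi_a=\sigma^*\xi_b=0$.

Cup products vanish in a suspension.
Hence $(\xi_a,\xi_b)$ lifts to a map $\lambda:\Sigma\Omega X\to B$, where $B$ is the fibre of the cup product map $K(R,k)^2\to K(R,2k)$.
The induced homomorphism
$$\varphi_{ab}:W\longrightarrow\pi_{2k-1}(B)=R$$
takes $[s_a,s_b]$ to a generator and kills the other generators of $W$.
Thus the $\varphi_{ab}$ together give an isomorphism $W\cong\bigoplus_{a<b}C_a\otimes C_b$.

The map $\lambda\sigma$ is null in $K(R,k)^2$, so it factors through a class $u:X'\to K(R,2k-1)$.
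On a cell with attaching map $\beta$, the value of $\varphi_{ab}\omega$ is $\pm\lambda\sigma\beta=\pm u(\beta)$.
So $\varphi_{ab}\omega$ is a coboundary for all $a<b$.
Therefore $\omega$ is a coboundary, and $p_1$ has a section.
\end{Proof}

\subsection*{Attaching a cell without raising the stable category}
\begin{Prop}\label{prop:attach}
Let $m\geq1$.
The condition $\scat\leq m$ is preserved by wedge sums.
It is also preserved by attaching a cell along a class $\alpha\in\pi_t$, $t\geq2$, for which $\alpha^\flat$ is stably null.
\end{Prop}
\begin{Proof}
First, $\scat(X)\leq m$ if and only if $1\wedge\eps^m:I_X\to I_X^{\wedge(m+1)}$ is null.
One direction is clear.
If $\eps^{m+1}=0$, then $1\wedge\eps^m$ factors through the cofibre $i_!S^1$ of $\eps$.
Every map $i_!S^1\to I_X^{\wedge(m+1)}$ is null, since the fibre of the target is $1$-connected.

Let $f:X\to Z$ be a pointed map with $\scat(X)\leq m$.
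Since $f^*\eps_Z$ factors through $\eps_X$, the projection formula shows that $1\wedge\eps_Z^m$ is null on $f_!I_X$.
It is also null on induced spectra.
So it suffices to write $I_Z$ as a wedge of spectra of these two kinds.

The spectrum $f_!I_X$ is the cofibre of $i_!\Sph\to f_!\Sph$.
This construction takes homotopy pushouts of pointed spaces over $Z$ to homotopy pushouts, which settles the case of a wedge.

For $Z=X\cup_\alpha e^{t+1}$, with $f$ the inclusion, it shows that $I_Z$ is the cofibre of $f_!\alpha_!I_{S^t}\to f_!I_X$.
The map $\Sigma\iota_t^\flat:S^t\to\Sigma\Omega S^t$ induces an equivalence $i_!S^t\simeq I_{S^t}$.
Under it, $\alpha_!I_{S^t}\to I_X$ is adjoint to the stable class of $\Sigma\alpha^\flat$, which is zero.
Hence $I_Z\simeq f_!I_X\vee i_!S^{t+1}$.
\end{Proof}

\subsection*{Construction of the manifolds}
Keep the notation of Lemma \ref{lem:key} and put $n=r+t+1$.
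This is the dimension in the table.

\paragraph{Step 1. A complex of category at least $m+1$.}
Let $A$ be the fat wedge in $\Pi=A_0{\times}\cdots{\times}A_m$.
It has category at most $m$.
By Porter \cite{Po}, the homotopy fibre of $A\to\Pi$ is $\Sigma^m\Omega A_0\wedge\cdots\wedge\Omega A_m$, which has $Y$ as a retract.
Let $w:Y\to A$ be the resulting map.
It is injective on homotopy groups, because $A\to\Pi$ is surjective on them.
It is stably null, because $A\to\Pi$ is stably split injective.

Put $\alpha=w\circ y$ and $Z=A\cup_\alpha e^{t+1}$.
By Lemma \ref{lem:key}, $\alpha\neq0$ and $\alpha^\flat$ is stably null.
The inclusion $A\to\Pi$ extends to a map $Z\to\Pi$.
If $\cat(Z)\leq m$, then the diagonal of $Z$ compresses into the fat wedge, so this map compresses to a map $g:Z\to A$.
As $H_*(A)\to H_*(\Pi)$ is injective, $g|_A$ is a homology isomorphism and hence an equivalence.
This forces $\alpha=0$.
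Therefore $\cat(Z)\geq m+1$.

\paragraph{Step 2. A manifold containing $A$.}
In each case $2\dim A+1\leq n-1$.
So $A$ has the homotopy type of a compact codimension-zero submanifold $T\subset\mathbb R^{n-1}$.
Let $N=\partial(T{\times}D^2)$, with corners rounded.
It is stably parallelisable, so its top cell is attached by a stably null map $\psi_N:S^{n-1}\to N^\bullet$.

The projection $\rho:N\to T\simeq A$ is $(n-\dim A)$-connected.
Hence $N$ is $(r-1)$-connected, and its homology lies in degrees at most $\dim A$ or at least $n-\dim A$.
A section $j$ of $\rho$ makes $A$ a homotopy retract of $N^\bullet$.

The two half-discs of $D^2$ divide $N$ into two pieces, each of which deforms onto a copy of $T$.
The two copies are homotopic by rotation.
So $N$ is covered by two open sets on which the identity is homotopic to $j\rho$.
It is also covered by $m+1$ open sets on which $j\rho$ is null.
The argument for the product inequality \cite{CLOT} refines these to a cover by $m+2$ open sets, each a disjoint union of open subsets of the intersections.
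Thus $\cat(N)\leq m+1$, and $\scat(N^\bullet)\leq m$ by Theorem \ref{thm:duality}.

Now set
$$Q=(N^\bullet\vee S^r)\cup_{j\alpha}e^{t+1}.$$
By Proposition \ref{prop:attach}, $\scat(Q\vee Q)\leq m$.
Since $Z$ is a homotopy retract of $Q$, we have $\cat(Q\vee Q)\geq m+1$.

\paragraph{Step 3. A Poincar\'e complex.}
In $S^r\vee Y$, the Whitehead product $[\iota_r,y]$ is, up to sign, the composite
$$S^{r+t-1}\xrightarrow{\,\Sigma^ry^\flat\,}\Sigma(S^{r-1}\wedge\Omega Y)\xrightarrow{\,[\iota_r,{\rm ev}]\,}S^r\vee Y.$$
It is zero by Lemma \ref{lem:key}, since $r\geq2$.
Let $Q_0=(S^r\vee Y)\cup_ye^{t+1}$, and let $\chi$ be the characteristic map of the new cell.
The relative Whitehead product $[\iota_r,\chi]$ has boundary $\pm[\iota_r,y]=0$, so it lifts to a class $\psi_0\in\pi_{n-1}(Q_0)$.
After subtracting a class from $\pi_{n-1}(S^r)$, we may assume that $\psi_0$ projects trivially to $S^r$.

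The image of $\psi_0$ in $Q_0/Y=S^r\vee S^{t+1}$ is then $\pm[\iota_r,\iota_{t+1}]$, which is stably null.
So the stable class of $\psi_0$ comes from $Y$.
The map $jw$ extends to $Q_0\to Q$; let $\psi_1$ be the image of $\psi_0$.
Since $w$ is stably null, so is $\psi_1$.
Define
$$X=Q\cup_{\psi_N+\psi_1}e^n.$$

Over any field, the cup product pairing of $X$ on classes of complementary positive degrees is additive in the attaching map.
The term $\psi_N$ contributes the pairing of $N$.
Classes on $Q$ pull back to zero on $Y$, so the term $\psi_1$ contributes the pairing of $S^r{\times}S^{t+1}$.
The pairing of $X$ is the orthogonal sum of these two, and is perfect.
Hence $X$ is a simply connected Poincar\'e complex, and its top cell is attached by a stably null map.

\paragraph{Step 4. Surgery.}
By Browder's theory \cite{Br}, such a complex is the target of a degree one normal map from a stably parallelisable closed manifold.
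Since $n\geq5$, this map is normally bordant to a homotopy equivalence if its surgery obstruction vanishes.
There is no obstruction for $n$ odd.
For $n\equiv0\bmod4$ the obstruction is a multiple of the difference of the two signatures.
Both are zero, the source being stably parallelisable and $X$ having no middle homology.
For $n\equiv2\bmod4$ the obstruction lies in $\mathbb Z/2$ and is additive under connected sum.

So in every case $X\#X$ is homotopy equivalent to a stably parallelisable closed manifold $M$.
It is $(r-1)$-connected, and $M^\bullet\simeq Q\vee Q$.
Theorem \ref{thm:duality} gives $\scat(M)\leq m+1$.
Since $n\leq(2m+3)r-1\leq2(m+2)r-3$, (\ref{eq:range}) gives $\cat(M)\leq m+1$.
Together with Fact \ref{fact:skeleton}, we have
$$m+1\leq\cat(M^\bullet)\leq\cat(M)\leq m+1.$$
This proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:product}}
Cup-length and the product inequality give $\cat(M{\times}M)=6$.
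Put $U=M^\bullet$, which has homotopy dimension $10$, and write $P^a=P^a(\Omega M)$.
We have $(M{\times}M)^\bullet\simeq V$, where $V=(U{\times}M)\cup(M{\times}U)$.
It remains to show that $\cat(V)\leq5$.

\paragraph{A section of $p_3$.}
Since $\scat(U)\leq2$, there is a null-homotopy $\nu$ of $\eps_M^3|_U$.
Let $\nu_D$ be a null-homotopy of $\eps_M$ on the removed disc.
On $\partial U$, the null-homotopies $\nu\wedge\eps$ and $\eps^3\wedge\nu_D$ are homotopic, by way of $\nu\wedge\nu_D$.
So they glue to a stable section of $p_3$ which, over $U$, comes from a stable section of $p_2$.
As $F_3$ is $6$-connected and $12\leq13$, Fact \ref{fact:stable} realises it by a section $\sigma:M\to P^3$.

\paragraph{Two auxiliary fibrations.}
Let $\Phi\to M$ be the homotopy pull-back of $P^2\to P^3$ along $\sigma$.
Its fibres are $4$-connected.
Let $e$ be its Euler class.
Over a point $p$, the natural map from $S\Phi_p$ to the cofibre $F_3/F_2$ takes $e$ to the class of $\sigma(p)$.
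This map is $12$-connected, because $S\Phi_p$ is $5$-connected and $F_3$ is $6$-connected.
Over $U$, the stable class of $\sigma$ in $F_3/F_2$ is zero by construction.
Hence $e|_U$ has a null-homotopy $\mu$.

Since $H^6(M;\pi_5\Phi_p)=0$, the first stage of the fibrewise Postnikov tower of $\Phi$ has a section.
Pulling back along this section gives a map $\Psi\to\Phi$ over $M$, where $\Psi$ has $5$-connected fibres.

\paragraph{A section of the join.}
The external join $\Phi*\Psi$ over $U{\times}M$ has $11$-connected fibres, and the base has homotopy dimension $22\leq23$.
By Fact \ref{fact:stable}, the smash product of $\mu$ with the Euler class of $\Psi$ is realised by a section.
Its image is a section of $\Phi*\Phi$ over $U{\times}M$ with stable class $\mu\wedge e$.
Symmetrically, there is a section over $M{\times}U$ with stable class $e\wedge\mu$.

Over $U{\times}U$ these stable classes agree, by way of $\mu\wedge\mu$.
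The fibres of $\Phi*\Phi$ are $10$-connected and $U{\times}U$ has homotopy dimension $20<21$.
So, by Fact \ref{fact:stable}, the two sections are homotopic over $U{\times}U$, and they glue to a section over $V$.

Finally, $\Phi*\Phi$ is the homotopy pull-back along $\sigma{\times}\sigma$ of the inclusion
$$(P^2{\times}P^3)\cup(P^3{\times}P^2)\longrightarrow P^3{\times}P^3,$$
since the homotopy fibre of such a pushout product is the join of the two homotopy fibres.
The product of the two cone decompositions shows that the source has category at most $5$.
Thus $V\to M{\times}M$ factors, up to homotopy, through a space of category at most $5$.
Fact \ref{fact:skeleton} gives $\cat(V)\leq5$, as required.

\end{document}
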